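\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\LL}{\mathbf L}
\newcommand{\Stot}{\mathscr S}
\newcommand{\Avail}{\mathscr A}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\ds}{\,\mathrm ds}
\newcommand{\dtm}{\,\mathrm dt}

\newtheorem{assumption}{Assumption}[section]
\newtheorem{theorem}[assumption]{Theorem}
\newtheorem{lemma}[assumption]{Lemma}
\newtheorem{proposition}[assumption]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[assumption]{Definition}
\newtheorem{remark}[assumption]{Remark}

\title{Generalised dissipative solutions for a non-isothermal phase-field
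system: a short existence proof without a thermal barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a phase-field system in which two order parameters and the
inverse temperature interact through a full Onsager matrix. Brunk and Fritz
recently obtained global generalised dissipative weak solutions of this
system from a positivity-preserving finite-element scheme. We give a short,
self-contained proof of their existence theorem, using a Fourier--Galerkin
approximation whose inverse temperature may change sign. Positivity is
recovered in the limit. The tangent inequality for the concave thermal free
energy bounds the energy and the entropy, gives the sign of the energy
defect, and carries the entropy inequality to the limit. The thermal law
enters only through a lower bound on the heat capacity, so neither a singular
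barrier term nor a dimension-dependent exponent is needed.
\end{abstract}

\section{Introduction}

When a phase transition releases or absorbs heat, the equations for the order
parameters have to be solved together with an energy balance. Models that do
this in accordance with the second law go back to Penrose and Fife
\cite{PF} and to Alt and Pawlow \cite{AP1}. For their existence theory see,
for example, \cite{AP2,SSZ}. Structure-preserving approximations of a model
with one conserved and one non-conserved order parameter and a full mobility
matrix were developed in \cite{BHOYX}.

For the latter model, Brunk and Fritz \cite{BF} introduced generalised
dissipative weak solutions, in which a non-negative measure accounts for
concentration of internal energy. Their main result
\cite[Theorem~3.1]{BF} states that such solutions exist globally and conserve
mass and energy. Their proof, the only one known to us, uses a fully discrete
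scheme with a convex--concave splitting. The discrete inverse temperature
$\theta$ is kept positive by a term $\eps_q\theta^{-q}$ in the internal
energy, with $q$ at least the space dimension, and each time step is solved by
a degree argument. The limit passage rests on a discrete Aubin--Lions lemma,
on strong $L^2$ convergence of $\theta$, and on the separate identification of
each thermal nonlinearity.

We prove the same theorem without these steps; see Theorem~\ref{thm:main}.
The first observation is that the approximate inverse temperature need not be
positive. We continue the thermal free energy $f$ to a concave function on the
whole real line. The Galerkin equations are then ordinary differential
equations without constraints, and they satisfy the energy and entropy
balances exactly.

The second observation is that the thermal energy $\beta(r)=f'(r)$ and the
thermal entropy $\sigma(r)=rf'(r)-f(r)$ need not converge strongly, because
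the solution concept asks only for one inequality for each of them. Concavity
gives
\[
 b\beta(r)-\sigma(r)\ge f(b)\qquad\text{for all }b,r>0,
\]
so Fatou's lemma applies to the left-hand side. Letting $b\to\infty$ shows
that the energy defect is non-negative, and letting $b\downarrow0$ gives the
upper semicontinuity of the entropy; see Lemma~\ref{lem:fatou}. It is
therefore enough to prove almost-everywhere convergence of $\theta$, which
follows from one estimate of time increments.

Several ingredients come from earlier work. The solution concept, the use of
the availability for the a priori bounds, and the use of Fatou's lemma for the
sign of the defect are taken from \cite{BF}. That a conforming
semi-discretisation in the inverse temperature preserves the thermodynamic
identities was shown in \cite{BHOYX}. Testing an increment of the energy with
the increment of $\theta$ is the method of Alt and Luckhaus \cite{AL}. It is
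also used in \cite{BF}, whose treatment of the coupling term we follow.
Lipschitz regularisation of a singular thermal law is a standard device (see,
for example, \cite[Section~4.1]{Gi}), and Lemma~\ref{lem:poincare} is a
variant of an inequality in \cite[Section~3.1]{SSZ}. No result of these papers
is used in the proofs below.

Section~\ref{sec:structure} contains the model, three elementary lemmas, and
the definition of a solution. The existence theorem is stated and proved in
Section~\ref{sec:existence}, and Section~\ref{sec:summary} discusses its
scope.

\section{Thermodynamic structure and constitutive assumptions}
\label{sec:structure}

\subsection{Thermodynamic formulation}

Fix $T>0$ and $1\le d\le3$, and put $\Omega=\mathbb T^d$ and
$Q=(0,T)\times\Omega$. We normalise $|\Omega|=1$; other periods only change
the constants. The unknowns are the order parameters $z=(\rho,\eta)$, the
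chemical potentials $\mu=(\mu_\rho,\mu_\eta)$, and the inverse temperature
$\theta>0$. The reduced free energy has the form
\[
 \psi(z,\theta)=f(\theta)-F_0(z)+\theta F_1(z).
\]
Let $\beta=f'$, $\sigma(r)=r\beta(r)-f(r)$, and
$\Gamma=\operatorname{diag}(\gamma_\rho,\gamma_\eta)$ with
$\gamma_\rho,\gamma_\eta>0$. The internal energy and the total entropy are
\[
 e(z,\theta)=\beta(\theta)+F_1(z),\qquad
 \Stot(z,\theta)=\int_\Omega\bigl(\sigma(\theta)+F_0(z)\bigr)\dx
 -\frac12(\Gamma\nabla z,\nabla z),
\]
where $(u,v)=\int_\Omega u\cdot v\dx$. The forces and fluxes are
\[
 Z=(\nabla\mu_\rho,-\nabla\theta,\mu_\eta),\qquad
 (\mathcal J_\rho,\mathcal J_e,\mathcal R_\eta)=\LL(z,\theta)Z
 \in\R^d\times\R^d\times\R,
\]
and the system is
\[
 \dt\rho=\diver\mathcal J_\rho,\qquad
 \dt e(z,\theta)=\diver\mathcal J_e,\qquad
 \dt\eta=-\mathcal R_\eta,\qquad
 \mu=-\Gamma\Delta z+D_z\psi(z,\theta).
\]

\begin{assumption}[Onsager matrix]\label{ass:L}
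The symmetric matrix $\LL(z,\theta)$ depends continuously on
$(z,\theta)\in\R^2\times(0,\infty)$, and $\ell_0I\le\LL\le\ell_1I$ for some
constants $0<\ell_0\le\ell_1$.
\end{assumption}

\begin{assumption}[Free energy]\label{ass:f}
The function $f\in C^2(0,\infty)$ satisfies $f''(r)\le-r^{-2}$. The functions
$F_0,F_1$ are non-negative polynomials of degree at most four, and
\begin{equation}\label{eq:F}
 aF_1(z)-F_0(z)\ge c_a|z|^4-C_a\qquad(z\in\R^2)
\end{equation}
for some $a,c_a,C_a>0$.
\end{assumption}

The condition on $f$ says that the heat capacity $-\theta^2f''(\theta)$ is at
least one. It implies that $\beta$ and $\sigma$ are decreasing and that
$\beta(0+)=+\infty$.

\begin{remark}[The free energy of Brunk and Fritz]
The hypotheses on $\LL$, $F_0$, and $F_1$ are those of \cite{BF}. There the
thermal part is
\begin{equation}\label{eq:fBF}
 f(r)=\ln r-\eps_1r(\ln r-1)-\frac{\eps_q}{q-1}r^{1-q},
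 \qquad \eps_1,\eps_q>0,\quad q>1,
\end{equation}
with the further restriction $q\ge d$. In this case
\[
 \beta(r)=\frac1r-\eps_1\ln r+\eps_qr^{-q},\qquad
 \sigma(r)=1-\ln r-\eps_1r+\frac{q\eps_q}{q-1}r^{1-q},
\]
so $f''(r)\le-r^{-2}$. The quotient
$(1+|\beta(r)|+|\sigma(r)|)/(r+r^{-q})$ tends to $\eps_q$ as $r\downarrow0$
and to $\eps_1$ as $r\to\infty$. Hence, for some $c,C>0$,
\begin{equation}\label{eq:equiv}
 c(r+r^{-q})\le1+|\beta(r)|+|\sigma(r)|\le C(r+r^{-q})\qquad(r>0).
\end{equation}
\end{remark}

\subsection{Concave extension and coercive availability}

From now on, $n$ is an integer so large that $[a/2,3a/2]\subset[1/n,n]$, and
$c,C$ denote positive constants independent of $n$. Put
$\tau_n(r)=\min\{n,\max\{1/n,r\}\}$. Let $f_n\in C^2(\R)$ be the function that
equals $f$ on $[1/n,n]$ and satisfies $f_n''=f''\circ\tau_n$. The functions
\[
 \beta_n=f_n',\qquad \sigma_n(r)=r\beta_n(r)-f_n(r)
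\]
agree with $\beta$ and $\sigma$ on $[1/n,n]$, and
\begin{equation}\label{eq:ext}
 \sigma_n'(r)=r\beta_n'(r),\qquad
 -\beta_n'(r)\ge\tau_n(r)^{-2}\ge(1+|r|)^{-2}\qquad(r\in\R).
\end{equation}

\begin{lemma}[Tangent inequality and coercivity]\label{lem:tangent}
For all $r\in\R$ and $b\in[1/n,n]$,
\begin{align}
 b\beta_n(r)-\sigma_n(r)&\ge f(b),\label{eq:tangent}\\
 a\beta_n(r)-\sigma_n(r)&\ge
 c\bigl(|\beta_n(r)|+|\sigma_n(r)|+\ln(1+|r|)\bigr)-C.\label{eq:coercive}
\end{align}
\end{lemma}

\begin{proof}
The left-hand side of \eqref{eq:tangent} equals $f_n(r)+(b-r)f_n'(r)$, which
is at least $f_n(b)=f(b)$ by concavity. Put $W=a\beta_n-\sigma_n$. The choices
$b=a/2$ and $b=3a/2$ give $\frac a2|\beta_n|\le W+C$, and hence
$|\sigma_n|\le a|\beta_n|+|W|\le3W+C$. Finally, $W(a)=f(a)$ and
$W'(y)=(y-a)|\beta_n'(y)|$, so \eqref{eq:ext} gives
\[
 W(r)\ge f(a)+\int_a^r\frac{y-a}{(1+|y|)^2}\,\mathrm dy\ge\ln(1+|r|)-C.
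\]
The last step holds because the integrand differs from the derivative of
$\ln(1+|y|)$ by at most $(1+a)(1+|y|)^{-2}$.
\end{proof}

\begin{lemma}[Positivity and semicontinuity]\label{lem:fatou}
Let $v_n,v:\Omega\to\R$ be measurable. Suppose that, along a sequence
$n\to\infty$, we have $v_n\to v$ a.e.\ and
$\norm{\beta_n(v_n)}_{L^1}+\norm{\sigma_n(v_n)}_{L^1}\le K$. Then $v>0$ a.e.,
$\norm{\beta(v)}_{L^1}+\norm{\sigma(v)}_{L^1}\le K$, and
\begin{align}
 \int_\Omega\phi\,\beta(v)\dx
 &\le\liminf_{n\to\infty}\int_\Omega\phi\,\beta_n(v_n)\dx
 \qquad(0\le\phi\in C(\Omega)),\label{eq:lsc}\\
 \int_\Omega\sigma(v)\dx
 &\ge\limsup_{n\to\infty}\int_\Omega\sigma_n(v_n)\dx.\label{eq:usc}
\end{align}
\end{lemma}

\begin{proof}
If $v_n(x)\to v(x)\le0$, then for every $b>0$ we have
$\beta_n(v_n(x))\ge\beta_n(b)=\beta(b)$ for large $n$. Thus
$\beta_n(v_n(x))\to+\infty$, and by Fatou's lemma such points form a null set.
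If $v_n(x)\to v(x)>0$, then $v_n(x)\in[1/n,n]$ for large $n$. Therefore
$\beta_n(v_n)\to\beta(v)$ and $\sigma_n(v_n)\to\sigma(v)$ a.e., and Fatou's
lemma gives the bound by $K$. By \eqref{eq:tangent}, it also gives
\[
 \int_\Omega\phi\bigl(b\beta(v)-\sigma(v)\bigr)\dx
 \le\liminf_{n\to\infty}
 \int_\Omega\phi\bigl(b\beta_n(v_n)-\sigma_n(v_n)\bigr)\dx
 \qquad\text{for every }b>0.
\]
Division by $b$ yields \eqref{eq:lsc} up to an error of at most
$2K\norm\phi_{L^\infty}/b$, and we let $b\to\infty$. The choice $\phi=1$
yields \eqref{eq:usc} up to an error of at most $2Kb$, and we let
$b\downarrow0$.
\end{proof}

\subsection{Theoretical tools}

Let $\mathcal M(\Omega)=C(\Omega)^*$ be the space of finite Radon measures on
the torus and $\mathcal M_+(\Omega)$ its positive cone. The subscript
$\mathrm{w*}$ indicates weak-star measurability or continuity in time. Since
$d\le3$, the space $H^1(\Omega)$ embeds continuously into $L^6(\Omega)$ and
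compactly into $L^4(\Omega)$.

We write $\delta_hv(t)=v(t+h)-v(t)$ and use the Kolmogorov--Riesz criterion in
the following form \cite[Theorem~5]{Simon}: a sequence $(v_n)$ that is bounded
in $L^1(0,T;H^1(\Omega))$ and satisfies
\begin{equation}\label{eq:KR}
 \lim_{h\downarrow0}\,\sup_n\int_0^{T-h}\norm{\delta_hv_n}_{L^1}\dtm=0
\end{equation}
is relatively compact in $L^1(Q)$.

\begin{lemma}[Logarithmic control of the mean]\label{lem:poincare}
The mean $\bar v$ of a function $v\in H^1(\Omega)$ satisfies
\[
 |\bar v|\le C\bigl(1+\norm{\nabla v}_{L^2}\bigr)
 \exp\Bigl(\int_\Omega\ln(1+|v|)\dx\Bigr).
\]
\end{lemma}

\begin{proof}
Integrate $\ln(1+|\bar v|)\le\ln(1+|v|)+\ln(1+|v-\bar v|)$ over $\Omega$. By
the inequalities of Jensen and Poincar\'e, the last term contributes at most
$\ln(1+C\norm{\nabla v}_{L^2})$.
\end{proof}

\subsection{Generalised dissipative weak solutions}

We combine the three balance laws by means of
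$\mathcal B(v_1,v_2,v_3)=(\nabla v_1,\nabla v_2,v_3)$, so that
$Z=\mathcal B(\mu_\rho,-\theta,\mu_\eta)$.

\begin{definition}[Generalised dissipative weak solution]\label{def:sol}
A solution with initial data $z_0=(\rho_0,\eta_0)$ and $\theta_0$ is a tuple
$(\rho,\mu_\rho,\theta,\eta,\mu_\eta,\lambda)$ with
\begin{gather*}
 \rho,\eta\in L^\infty(0,T;H^1(\Omega)),\qquad
 \mu_\rho,\theta\in L^2(0,T;H^1(\Omega)),\qquad \mu_\eta\in L^2(Q),\\
 \theta>0\text{ a.e.},\qquad
 \beta(\theta),\sigma(\theta)\in L^\infty(0,T;L^1(\Omega)),\qquad
 \lambda\in L^\infty_{\rm w*}(0,T;\mathcal M_+(\Omega)),
\end{gather*}
that has the following properties. Put
$\mathfrak E_t=e(z(t),\theta(t))\dx+\lambda_t$, $U=(\rho,\mathfrak E,\eta)$,
and $U_0=(\rho_0,e(z_0,\theta_0),\eta_0)$. Then
\begin{gather}
 \int_0^T\bigl[(\LL(z,\theta)Z,\mathcal Bv)-\pair U{\dt v}\bigr]\dtm
 =(U_0,v(0)),\label{eq:weak}\\
 \int_0^T(\mu,\varphi)\dtm
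 =\int_0^T\bigl[(\Gamma\nabla z,\nabla\varphi)
 +(D_z\psi(z,\theta),\varphi)\bigr]\dtm\label{eq:weakmu}
\end{gather}
for all $v\in C^1([0,T];C^\infty(\Omega)^3)$ with $v(T)=0$ and all
$\varphi\in C_c^\infty((0,T);C^\infty(\Omega)^2)$, and
\begin{equation}\label{eq:entropy}
 \Stot(z(t),\theta(t))\ge\Stot(z_0,\theta_0)
 +\int_0^t(\LL(z,\theta)Z,Z)\ds\qquad\text{for a.e.\ }t\in(0,T).
\end{equation}
\end{definition}

For the free energy \eqref{eq:fBF} this is exactly
\cite[Definition~2.13]{BF}. Indeed, by \eqref{eq:equiv} the condition on
$\beta(\theta)$ and $\sigma(\theta)$ is then equivalent to
$\theta,\theta^{-q}\in L^\infty(0,T;L^1(\Omega))$.

\section{Existence of generalised dissipative weak solutions}
\label{sec:existence}

The initial data are only required to have finite energy and entropy:
\begin{equation}\label{eq:data}
 \rho_0,\eta_0\in H^1(\Omega),\qquad \theta_0>0\text{ a.e.},\qquad
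 \beta(\theta_0),\sigma(\theta_0)\in L^1(\Omega).
\end{equation}

\begin{theorem}[Existence]\label{thm:main}
Under Assumptions~\ref{ass:L} and~\ref{ass:f}, all data satisfying
\eqref{eq:data} admit a solution in the sense of Definition~\ref{def:sol}. It
has representatives $\rho,\eta\in C([0,T];L^2(\Omega))$ and
$\mathfrak E\in C_{\rm w*}([0,T];\mathcal M(\Omega))$, for which
\begin{equation}\label{eq:conservation}
 \int_\Omega\rho(t)\dx=\int_\Omega\rho_0\dx,\qquad
 \mathfrak E_t(\Omega)=\int_\Omega e(z_0,\theta_0)\dx
 \qquad\text{for every }t\in[0,T].
\end{equation}
\end{theorem}

For the free energy \eqref{eq:fBF}, the last condition in \eqref{eq:data}
means $\theta_0,\theta_0^{-q}\in L^1(\Omega)$, again by \eqref{eq:equiv}.
Theorem~\ref{thm:main} therefore contains \cite[Theorem~3.1]{BF}, where
$q\ge d$ and $\theta_0\in H^1(\Omega)$ are assumed in addition.

\paragraph{Proof strategy.}
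\begin{enumerate}
\item Subsections~\ref{sec:galerkin} and~\ref{sec:estimates} solve the
Galerkin equations for the extended free energy $f_n$ and bound the solutions
by Lemma~\ref{lem:tangent}.
\item Subsection~\ref{sec:compactness} obtains all the required compactness
from one estimate of time increments.
\item Subsection~\ref{sec:limit} lets $n\to\infty$, with
Lemma~\ref{lem:fatou} applied at almost every time.
\end{enumerate}

\subsection{Galerkin scheme and initial approximation}\label{sec:galerkin}

Let $V_n$ be the space of real trigonometric polynomials of degree at most
$N_n$, and let $P_n$ be the $L^2$-orthogonal projection onto $V_n$. The degree
is fixed by the following lemma.

\begin{lemma}[Initial inverse temperature]\label{lem:data}
One can choose $N_n\ge n$ so that $\theta_{0,n}=P_n\tau_n(\theta_0)$ satisfies
$\beta_n(\theta_{0,n})\to\beta(\theta_0)$ and
$\sigma_n(\theta_{0,n})\to\sigma(\theta_0)$ in $L^1(\Omega)$.
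\end{lemma}

\begin{proof}
The functions $\beta,\sigma$ are monotone, and $\tau_n(\theta_0)$ lies between
$1$ and $\theta_0$. By dominated convergence, the two limits hold with
$\tau_n(\theta_0)$ in place of $\theta_{0,n}$. For fixed $n$, the derivative
$\beta_n'$ is bounded and $\sigma_n'$ grows linearly, so $v\mapsto\beta_n(v)$
and $v\mapsto\sigma_n(v)$ are continuous from $L^2(\Omega)$ to $L^1(\Omega)$.
Take $N_n$ so large that replacing $v=\tau_n(\theta_0)$ by $P_nv$ changes both
images by at most $1/n$.
\end{proof}

We seek $C^1$ functions $z_n=(\rho_n,\eta_n)$ and $\theta_n$ of time, with
components in $V_n$ and initial values $P_nz_0$ and $\theta_{0,n}$, such that
\begin{equation}\label{eq:galerkin}
 (\dt U_n,v)+(\LL_nZ_n,\mathcal Bv)=0\qquad\text{for all }v\in V_n^3.
\end{equation}
Here
\begin{align*}
 e_n&=\beta_n(\theta_n)+F_1(z_n),&
 U_n&=(\rho_n,e_n,\eta_n),\\
 g_n&=\theta_nDF_1(z_n)-DF_0(z_n),&
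 \mu_n&=(\mu_{\rho,n},\mu_{\eta,n})=-\Gamma\Delta z_n+P_ng_n,\\
 \LL_n&=\LL(z_n,\tau_n(\theta_n)),&
 Z_n&=\mathcal B(\mu_{\rho,n},-\theta_n,\mu_{\eta,n}).
\end{align*}
No sign condition is imposed on $\theta_n$. The approximate entropy is
\[
 \Stot_n=\int_\Omega\bigl(\sigma_n(\theta_n)+F_0(z_n)\bigr)\dx
 -\frac12(\Gamma\nabla z_n,\nabla z_n).
\]
Since $P_nz_0\to z_0$ in $H^1$, and hence in $L^4$, Lemma~\ref{lem:data} gives
\begin{equation}\label{eq:initial}
 U_n(0)\to U_0\quad\text{in }L^1(\Omega)^3,\qquad
 \Stot_n(0)\to\Stot(z_0,\theta_0).
\end{equation}

\subsection{Global solvability and uniform estimates}\label{sec:estimates}

\begin{proposition}[Thermodynamic structure and bounds]\label{prop:bounds}
Problem \eqref{eq:galerkin} has a solution on $[0,\infty)$. It conserves
$\int_\Omega\rho_n\dx$ and $\int_\Omega e_n\dx$, and
\begin{equation}\label{eq:Sn}
 \Stot_n(t)=\Stot_n(0)+\int_0^t(\LL_nZ_n,Z_n)\ds.
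\end{equation}
Moreover,
\begin{gather}
 \sup_{t\ge0}\bigl(\norm{z_n}_{H^1}+\norm{\beta_n(\theta_n)}_{L^1}
 +\norm{\sigma_n(\theta_n)}_{L^1}+\norm{\ln(1+|\theta_n|)}_{L^1}\bigr)
 +\int_0^\infty\norm{Z_n}_{L^2}^2\dtm\le C,\label{eq:bound1}\\
 \int_0^T\bigl(\norm{\theta_n}_{H^1}^2+\norm{g_n}_{L^{3/2}}^2
 +\norm{\mu_{\rho,n}}_{H^1}^2\bigr)\dtm\le C.\label{eq:bound2}
\end{gather}
\end{proposition}

\begin{proof}
The first and third components of \eqref{eq:galerkin} express $\dt z_n$ as a
continuous function of $(z_n,\theta_n)\in V_n^3$. The second component then
does the same for $\dt\theta_n$, because
$\dt e_n=\beta_n'(\theta_n)\dt\theta_n+DF_1(z_n)\cdot\dt z_n$ and the form
$(\beta_n'(\theta_n)\,\cdot\,,\cdot)$ is negative definite on $V_n$. Peano's
theorem gives a solution on a maximal interval.

The tests $v=(1,0,0)$ and $v=(0,1,0)$ give the two conservation laws. Using
$\sigma_n'(r)=r\beta_n'(r)$ and then the test
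$v=(\mu_{\rho,n},-\theta_n,\mu_{\eta,n})$, we find
\[
 \frac{\mathrm d\Stot_n}{\mathrm dt}
 =(\theta_n,\dt\beta_n(\theta_n))+(DF_0(z_n)+\Gamma\Delta z_n,\dt z_n)
 =(\theta_n,\dt e_n)-(\mu_n,\dt z_n)
 =(\LL_nZ_n,Z_n),
\]
which is \eqref{eq:Sn}. Thus the availability
$\Avail_n=a\int_\Omega e_n\dx-\Stot_n$ satisfies, by \eqref{eq:initial},
\[
 \Avail_n(t)+\ell_0\int_0^t\norm{Z_n}_{L^2}^2\ds\le\Avail_n(0)\le C.
\]
On the other hand,
\[
 \Avail_n=\int_\Omega\bigl[(a\beta_n-\sigma_n)(\theta_n)
 +(aF_1-F_0)(z_n)\bigr]\dx+\frac12(\Gamma\nabla z_n,\nabla z_n).
\]
Hence \eqref{eq:F} and \eqref{eq:coercive} give \eqref{eq:bound1} on the
interval of existence. Since $-\beta_n'\ge n^{-2}$, this keeps
$(z_n,\theta_n)$ bounded in the finite-dimensional space $V_n^3$, so the
solution is global.

Lemma~\ref{lem:poincare}, Poincar\'e's inequality, and \eqref{eq:bound1} give
$\norm{\theta_n}_{H^1}\le C(1+\norm{Z_n}_{L^2})$. The polynomials $DF_j(z_n)$
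are at most cubic, hence bounded in $L^2(\Omega)$, so
$\norm{g_n}_{L^{3/2}}\le C(1+\norm{\theta_n}_{L^6})$. Finally, $\mu_n$ and
$g_n$ have the same mean, so
$\norm{\mu_{\rho,n}}_{H^1}\le C(\norm{Z_n}_{L^2}+\norm{g_n}_{L^1})$. These
three estimates prove \eqref{eq:bound2}.
\end{proof}

\subsection{Compactness}\label{sec:compactness}

\begin{proposition}[Convergence of a subsequence]\label{prop:compact}
There are $z\in C([0,T];L^2(\Omega)^2)$,
$\mathfrak E\in C_{\rm w*}([0,T];\mathcal M(\Omega))$, and functions
$\theta,\mu$ such that, along a subsequence,
\begin{align}
 &z_n(t)\rightharpoonup z(t)\text{ in }H^1(\Omega)^2,\qquad
 e_n(t)\dx\overset{*}{\rightharpoonup}\mathfrak E_t\text{ in }
 \mathcal M(\Omega)\qquad\text{for every }t\in[0,T],\label{eq:conv1}\\
 &(\mu_{\rho,n},\theta_n)\rightharpoonup(\mu_\rho,\theta)\text{ in }
 L^2(0,T;H^1(\Omega)^2),\qquad
 \mu_{\eta,n}\rightharpoonup\mu_\eta\text{ in }L^2(Q),\label{eq:conv2}\\
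 &(z_n,\theta_n)\to(z,\theta)\text{ a.e.\ in }Q.\label{eq:conv3}
\end{align}
\end{proposition}

\begin{proof}
Weak compactness gives \eqref{eq:conv2}. Let $0\le t<t+h\le T$. Integrating
\eqref{eq:galerkin} over $(t,t+h)$ and using the $L^2$ bound on $Z_n$, we
obtain
\begin{equation}\label{eq:increment}
 |(\delta_hU_n(t),v)|\le Ch^{1/2}\norm v_{H^1}\qquad(v\in V_n^3).
\end{equation}
We apply this with three choices of $v$.

\emph{Phase variables.} The choice $v=(\delta_h\rho_n,0,\delta_h\eta_n)$ gives
$\norm{\delta_hz_n}_{L^2}\le Ch^{1/4}$. Since $z_n(t)$ is bounded in $H^1$,
the Arzel\`a--Ascoli theorem yields a subsequence with $z_n\to z$ in
$C([0,T];L^2(\Omega)^2)$. After a further extraction, the assertions on $z_n$
follow.

\emph{Energy.} The choice $v=(0,\phi,0)$ shows that, for each trigonometric
polynomial $\phi$, the functions $t\mapsto(e_n(t),\phi)$ are equicontinuous.
These polynomials are dense in $C(\Omega)$, and $\norm{e_n(t)}_{L^1}\le C$ by
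\eqref{eq:bound1}. By the Arzel\`a--Ascoli theorem and a diagonal extraction,
$(e_n(t),\phi)$ converges uniformly in $t$ for every $\phi\in C(\Omega)$. The
limits define $\mathfrak E$.

\emph{Inverse temperature.} H\"older's inequality, interpolation, and the
$L^6$ bound on $z_n$ give
\[
 \norm{\delta_hF_1(z_n)}_{L^{6/5}}\le C\norm{\delta_hz_n}_{L^3}
 \le C\norm{\delta_hz_n}_{L^2}^{1/2}\le Ch^{1/8}.
\]
Put $m_n=-\delta_h[\beta_n(\theta_n)]\,\delta_h\theta_n\ge0$. The choice
$v=(0,\delta_h\theta_n,0)$ now gives
\[
 \int_\Omega m_n\dx=(\delta_hF_1(z_n)-\delta_he_n,\delta_h\theta_n)
 \le Ch^{1/8}\norm{\delta_h\theta_n}_{H^1}.
\]
By \eqref{eq:ext} and the mean value theorem,
$|\delta_h\theta_n|\le(1+|\theta_n(t)|+|\theta_n(t+h)|)\,m_n^{1/2}$. The
Cauchy--Schwarz inequality and \eqref{eq:bound2} therefore yield
\[
 \int_0^{T-h}\norm{\delta_h\theta_n}_{L^1}\dtm
 \le C\Bigl(\int_0^{T-h}\!\!\int_\Omega m_n\dx\dtm\Bigr)^{1/2}
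 \le Ch^{1/16}.
\]
This is \eqref{eq:KR}. Hence a subsequence of $\theta_n$ converges in $L^1(Q)$
and almost everywhere, and the limit is $\theta$ by \eqref{eq:conv2}.
\end{proof}

\subsection{Passage to the limit and proof of the main theorem}
\label{sec:limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We work along the subsequence of Proposition~\ref{prop:compact}. By
\eqref{eq:bound1} and \eqref{eq:conv1}, the norms $\norm{z(t)}_{H^1}$ and
$\norm{\mathfrak E_t}_{\mathcal M}$ are bounded on $[0,T]$. The compact
embedding $H^1\hookrightarrow L^4$ gives
\begin{equation}\label{eq:Fconv}
 F_j(z_n(t))\to F_j(z(t))\quad\text{in }L^1(\Omega)
 \qquad(j=0,1,\ 0\le t\le T).
\end{equation}
The identities \eqref{eq:conservation} follow from the conservation laws in
Proposition~\ref{prop:bounds}, together with \eqref{eq:initial} and
\eqref{eq:conv1}.

\emph{Positivity and energy defect.} By \eqref{eq:conv3}, Fubini's theorem,
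and \eqref{eq:bound1}, Lemma~\ref{lem:fatou} applies to $v_n=\theta_n(t)$ for
almost every $t$, with $K$ independent of $t$. Thus $\theta>0$ a.e.\ and
$\beta(\theta),\sigma(\theta)\in L^\infty(0,T;L^1(\Omega))$. Define
\[
 \lambda_t=\mathfrak E_t-e(z(t),\theta(t))\dx.
\]
Both terms on the right are weak-star measurable and essentially bounded in
$\mathcal M(\Omega)$. By \eqref{eq:lsc}, \eqref{eq:conv1}, and
\eqref{eq:Fconv}, we have $\lambda_t\ge0$ for almost every $t$. All regularity
requirements of Definition~\ref{def:sol} are now verified.

\emph{Equations.} Write $\LL=\LL(z,\theta)$. Since $\theta>0$, the uniformly
bounded matrices $\LL_n$ converge to $\LL$ a.e., so $\LL_nY\to\LL Y$ in
$L^2(Q)$ for every $Y\in L^2(Q)^{2d+1}$. As $Z_n\rightharpoonup Z$ and $\LL_n$
is symmetric, it follows that
\begin{equation}\label{eq:flux}
 \LL_nZ_n\rightharpoonup\LL Z\quad\text{in }L^2(Q)^{2d+1}.
\end{equation}
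Let $v$ and $\varphi$ be test functions as in Definition~\ref{def:sol}.
Equation \eqref{eq:galerkin} and the definition of $\mu_n$ give
\begin{gather*}
 \int_0^T\bigl[(\LL_nZ_n,\mathcal BP_nv)-(U_n,\dt P_nv)\bigr]\dtm
 =(U_n(0),P_nv(0)),\\
 \int_0^T(\mu_n,\varphi)\dtm
 =\int_0^T\bigl[(\Gamma\nabla z_n,\nabla\varphi)+(g_n,P_n\varphi)\bigr]\dtm.
\end{gather*}
The projected test functions converge in $C^1([0,T];H^3(\Omega))$, and hence
uniformly together with their first derivatives. By \eqref{eq:initial},
\eqref{eq:conv1}, \eqref{eq:flux}, and dominated convergence in time, the
first identity tends to \eqref{eq:weak}. The functions $g_n$ converge to
$D_z\psi(z,\theta)$ a.e.\ and are bounded in $L^{3/2}(Q)$, so they converge in
$L^1(Q)$ by Vitali's theorem. With \eqref{eq:conv1} and \eqref{eq:conv2}, the
second identity therefore tends to \eqref{eq:weakmu}.

\emph{Entropy inequality.} Expanding $(\LL_n(Z_n-Z),Z_n-Z)\ge0$ in
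\eqref{eq:Sn} gives
\[
 \Stot_n(t)\ge\Stot_n(0)
 +\int_0^t\bigl[2(\LL_nZ_n,Z)-(\LL_nZ,Z)\bigr]\ds.
\]
The right-hand side tends to $\Stot(z_0,\theta_0)+\int_0^t(\LL Z,Z)\ds$. For
almost every $t$, we have $\limsup_n\Stot_n(t)\le\Stot(z(t),\theta(t))$ by
\eqref{eq:usc}, \eqref{eq:Fconv}, and the weak lower semicontinuity of
$(\Gamma\nabla z,\nabla z)$ on $H^1$. This proves \eqref{eq:entropy}.
\end{proof}

\section{Summary and outlook}\label{sec:summary}

The existence theorem of \cite{BF} follows from one sequence of ordinary
differential equations, one increment estimate, and Fatou's lemma applied to
the tangent inequality. The explicit form of the thermal free energy plays no
part in the argument. In particular, Theorem~\ref{thm:main} covers
\eqref{eq:fBF} for every $q>1$. It also covers the unmodified law
$f(\theta)=\ln\theta$, which is not treated in \cite{BF}. For that law the
thermal integrability in Definition~\ref{def:sol} reads
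$\theta^{-1},\ln\theta\in L^\infty(0,T;L^1(\Omega))$.

The convergence of the finite-element scheme, weak--strong uniqueness, and the
long-time behaviour are separate theorems of \cite{BF} and are not reproved
here. Since the solution class is the same, the last two apply to our
solutions under the hypotheses stated there. Our argument does not decide
whether the defect $\lambda$ can be non-zero, or whether solutions for
\eqref{eq:fBF} converge to solutions of the unmodified model as
$\eps_1,\eps_q\downarrow0$.

\begin{thebibliography}{9}

\bibitem{PF}
O.~Penrose, P.~C.~Fife, Thermodynamically consistent models of phase-field
type for the kinetics of phase transitions, Physica D 43 (1990) 44--62.

\bibitem{AP1}
H.~W.~Alt, I.~Pawlow, A mathematical model of dynamics of non-isothermal phase
separation, Physica D 59 (1992) 389--416.

\bibitem{AP2}
H.~W.~Alt, I.~Pawlow, Existence of solutions for non-isothermal phase
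separation, Adv. Math. Sci. Appl. 1 (1992) 319--409.

\bibitem{SSZ}
G.~Schimperna, A.~Segatti, S.~Zelik, Asymptotic uniform boundedness of energy
solutions to the Penrose--Fife model, arXiv:1108.1729 (2011).

\bibitem{BHOYX}
A.~Brunk, O.~Habrich, T.~D.~Oyedeji, Y.~Yang, B.-X.~Xu, Variational
approximation for a non-isothermal coupled phase-field system:
structure-preservation \& nonlinear stability, Comput. Methods Appl. Math.
(2025), doi:10.1515/cmam-2023-0274, arXiv:2312.14566.

\bibitem{BF}
A.~Brunk, M.~Fritz, Generalised dissipative solutions for a non-isothermal
phase-field system: existence, weak--strong uniqueness, and long-time
behaviour, arXiv:2608.26297 (2026).

\bibitem{AL}
H.~W.~Alt, S.~Luckhaus, Quasilinear elliptic-parabolic differential equations,
Math. Z. 183 (1983) 311--341.

\bibitem{Gi}
M.~Girotti, Time relaxation of a phase-field model with entropy balance,
arXiv:1107.3485 (2011).

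\bibitem{Simon}
J.~Simon, Compact sets in the space $L^p(0,T;B)$, Ann. Mat. Pura Appl. (4) 146
(1987) 65--96.

\end{thebibliography}

\end{document}
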